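\documentclass{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{fact}{Fact}{\bfseries}{\itshape}
\newcommand{\R}{\mathcal{R}}
\newcommand{\RC}{\mathcal{R}_{\mathcal{C}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\NF}{\mathsf{NF}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\List}{\mathsf{List}}
\newcommand{\cs}[1]{\,\llbracket #1\rrbracket}
\newcommand{\goal}[2]{\langle #1\mid #2\rangle}
\newcommand{\key}{\mathit{key}}
\newcommand{\reg}{\mathit{reg}}
\newcommand{\ins}{\mathit{ins}}
\newcommand{\nil}{\mathit{nil}}
\newcommand{\sorted}{\mathit{sorted}}
\newcommand{\true}{\mathit{true}}
\newcommand{\para}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Automated Induction\\ for Nested Ordered Data Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Bouhoula and Jacquemard proposed an implicit induction procedure for
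specifications with constrained rules between constructors. Its tests were
shown decidable for some equality and disequality constraints. Ordering
constraints, which are needed already for sorted lists, were left open.

We prove that these tests are decidable when the constructor rules compare the
elements of a data structure by a total lexicographic path ordering. The
structures may branch and may be nested to any fixed depth, as in sets of sets
or heaps of sorted lists. Decidability is lost if a comparison may look one
symbol inside an element, or if a Knuth--Bendix ordering is used instead.

We also show that the original inference rules can prove a false conjecture,
and we give a corrected system. It is sound and refutationally complete, and
its disproofs are sound, as soon as every ground term is equal to exactly one
constructor normal form. Termination, strong completeness and ground
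confluence are not required.
\end{abstract}

\section{Introduction}

A proof by induction about an equational specification $\R$ needs a
description of the values of $\R$. With free constructors, these values are
all the ground constructor terms. Structures such as sets or heaps require a
system $\RC$ of rules between constructors, and the values then form the set
$\NF$ of ground constructor terms in normal form. Finite sets, for instance,
are given by
\begin{align}
\ins(x_1,\ins(x_2,y)) &\to \ins(x_2,y)\cs{x_1\approx x_2}, \label{r:dup}\\
\ins(x_1,\ins(x_2,y)) &\to \ins(x_2,\ins(x_1,y))\cs{x_2\prec x_1}. \label{r:swap}
\end{align}

Bouhoula and Jacquemard~\cite{BJ} describe $\NF$ by a constrained tree grammar
and build an induction procedure on it. They state that the procedure is sound
and refutationally complete if $\RC$ terminates and $\R$ is sufficiently
complete, and that its disproofs are sound if $\R$ is strongly complete and
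ground confluent. Running it requires tests of satisfiability, ground
irreducibility and validity. Their Theorem~4 decides these tests for certain
equality and disequality constraints. It does not cover rule~(\ref{r:swap}),
which belongs to their own running example.

In this paper we treat ordering constraints in the rules. The sorts are
arranged in levels, and the \emph{elements} of a term are its maximal subterms
of lower level. In a \emph{container system}, the constraint of a rule may
compare elements of the left-hand side, and may test membership in regular
tree languages. Our main result is the following.

\begin{theorem}\label{th:main}
Assume that every ground term is equal, in the initial model of $\R$, to
exactly one term of $\NF$. The inference system of Section~\ref{sec:inf} has
the following properties.
\begin{enumerate}
\item For arbitrary recursive constraint predicates, a fair derivation can be
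computed from any finite set of conjectures. Every fair derivation is
successful if the conjectures hold, and ends with a disproof otherwise.
\item Let $\prec$ be a lexicographic path ordering with any total precedence,
and let $\RC$ be a container system. Let all other constraints be Boolean
combinations of $\approx$, $\prec$, regular membership and membership in
$\NF$, applied to arbitrary constructor terms. Then all the constraint tests
of the system are decidable. So is the validity of ground irreducible
constructor clauses.
\end{enumerate}
\end{theorem}

As in~\cite{BJ}, a successful derivation may be infinite. The first part
corrects the soundness theorem of~\cite{BJ}, which fails as stated
(Section~\ref{sec:flaw}), and weakens the hypotheses. Its proof is elementary.
Most of the work goes into the second part. There, a single atom $t:\NF$
imposes an unbounded number of comparisons, and the terms compared are
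themselves subject to such comparisons. We show that a minimal solution is
nevertheless narrow: wherever its ordered set of subterms is cut, the upper
part refers to boundedly many deep subterms of the lower part. Kruskal's
theorem then bounds the depth of the solution.

Section~\ref{sec:limits} shows that neither the existence nor the uniqueness
of normal representatives can be dropped from the first part. It also shows
that the second part fails for unrestricted ordering constraints in $\RC$, and
for Knuth--Bendix orderings.

\para{Related work.}
Path ordering constraints without membership or normal form atoms are
decidable for total precedences~\cite{Comon,Nieuwenhuis}. We take from these
works the idea of arranging subterms in a chain. The problem is undecidable
for partial precedences~\cite{Endrullis}, and with one quantifier
alternation~\cite{CT}. Comon and Nieuwenhuis~\cite{RTA} asked about adding
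regular membership, or irreducibility by a fixed rewrite system. Our theorem
includes regular membership but not arbitrary non-linear rules. Its subject is
ordering tests \emph{inside} the rules, for which the closest result is
negative: ground reducibility is undecidable for ordered rewriting~\cite{CNNR}.

The decidable classes of tree automata in~\cite{tata,BCGJV} compare subterms
by equality only. Register automata compare ordered data~\cite{ST,TZ}, but
their data are atomic and the accepted objects are not themselves compared.
The automata of Section~\ref{sec:aut} are register automata whose data are the
terms of lower levels. Bounding a pumping argument by a well-quasi-order and
K\"onig's lemma is a known method, used for example in~\cite{BCGJV}.

Our inference rules are adapted from~\cite{BJ}. The bounds attached to goals
come from Wirth's weights~\cite{Wirth} and from bounded rewriting
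induction~\cite{HK}. The disproof rules of~\cite{FKN,HK} assume ground
confluence.

\section{Preliminaries}

\para{Terms and constraints.}
The signature is finite and many-sorted. It consists of a set $\C$ of
constructors and a set of defined symbols. Every sort has a ground constructor
term. The term $f(t_1,\dots,t_n)$ has \emph{head} $f$ and \emph{arguments}
$t_1,\dots,t_n$; arguments are counted by position. A term is a subterm of
itself, and $|t|$ is its number of symbols. A \emph{constraint} is a Boolean
combination of atoms over constructor terms. The predicates are recursive, and
they include syntactic equality $\approx$ and membership $t:\NF$. Solutions
are ground constructor substitutions.

\para{Specifications.}
A specification $\R$ is a finite set of rules $\Gamma\Rightarrow l\to r\cs{c}$,
where $\Gamma$ is a conjunction of equations. In a ground instance of a rule,
the variables of $c$ are mapped to a solution of $c$. The \emph{initial model}
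is given by the least congruence $=_\R$ on ground terms that satisfies all
these instances. This congruence is recursively enumerable.

The rules of $\RC\subseteq\R$ are unconditional rules between constructor
terms. Their left-hand sides are linear non-variable terms containing all the
variables of the rule, and their constraints do not mention $\NF$. Every other
left-hand side contains a defined symbol. The set $\NF$ of
$\RC$-irreducible ground constructor terms is thus recursive.

\para{Completeness and consistency.}
We call $\R$ \emph{weakly complete} if every ground term is $=_\R$-equal to at
least one term of $\NF$, and \emph{consistent} if it is equal to at most one.
Both properties follow from the hypotheses of~\cite{BJ}. Sufficient
completeness and termination of $\RC$ give weak completeness directly. If $\R$
is ground confluent, joinability is a congruence on ground terms that
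satisfies the rules. It then contains $=_\R$, which gives consistency.

\para{Inductive theorems.}
An \emph{instance} of a constrained clause $C\cs{c}$ is a substitution
$\theta$ that maps all its variables into $\NF$ and satisfies $c$. The clause
\emph{holds} if $C\theta$ is true in the initial model for every instance
$\theta$. This corresponds to the decorated clauses of~\cite{BJ}. For an
unconstrained clause and a weakly complete $\R$, it is ordinary validity in
the initial model.

\para{Orderings.}
Fix a total precedence on $\C$. The \emph{key} of a ground constructor term
$t=f(t_1,\dots,t_n)$ is $\key(t)=(f,t_1,\dots,t_n)$. Keys are compared
lexicographically, by the precedence and then by $\prec$. The
\emph{lexicographic path ordering} is defined as follows: $s\prec t$ iff
\begin{itemize}
\item $s\preceq t_i$ for some argument $t_i$ of $t$, or
\item $\key(s)<\key(t)$ and every argument of $s$ is $\prec t$.
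\end{itemize}
It is a well-order, it is strictly monotonic, and it contains the proper
subterm relation. The words ``least'' and ``greatest'', applied to terms,
refer to $\prec$.

\begin{fact}\label{f:lpo}
\textup{(i)} If $s\prec t$ and every argument of $t$ is $\prec s$, then
$\key(s)<\key(t)$.
\textup{(ii)} If every subterm of $s$ is $\prec t$ or has a key smaller than
$\key(t)$, then $s\prec t$.
\end{fact}
Item (i) is immediate, and (ii) follows by induction on $s$.

\para{Well-quasi-orders.}
A quasi-order is a \emph{wqo} if every infinite sequence has indices $i<j$
with $a_i\le a_j$. Finite products and finite disjoint unions of wqos are
wqos. So are the words over a wqo under subword embedding~\cite{Higman}, and
the finite ordered trees labelled in a wqo under homeomorphic
embedding~\cite{Kruskal}.

\section{Nested Sets and Heaps}

\subsection{Constructor Specifications}

Take the natural numbers, built from $0$ and $s$, and the sets of numbers,
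built from $\emptyset$ and $\ins$ with rules~(\ref{r:dup})
and~(\ref{r:swap}). Add a third sort of sets of sets, with constructors
$\emptyset'$, $\ins'$ and the same two rules. Let $0<s<\emptyset<\ins$ in the
precedence, and write $\{x\}$ for $\ins(x,\emptyset)$. The constraint
\[
\ins'(\{x\},\ins'(y,\ins'(\{s(x)\},\emptyset'))):\NF
\]
says that $y$ is a normal form strictly between $\{x\}$ and $\{s(x)\}$. For
$x=s^n(0)$ this interval contains infinitely many terms. Only $2^n-1$ of them
are normal sets, namely the sets with maximum $n$ other than the singleton. In
particular there is no solution with $x=0$. Ordering constraints and normal
form constraints therefore cannot be solved separately.

Branching structures are specified in the same style. Heap-ordered trees are
the normal forms of
\[
\mathit{node}(x,\mathit{node}(y,z_1,z_2),z_3)\to
\mathit{node}(y,\mathit{node}(x,z_1,z_2),z_3)\cs{y\prec x}
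\]
and of the symmetric rule. Their elements may be numbers, sets, or heaps of a
lower sort.

\subsection{A False Conjecture Proved by the Earlier Rules}\label{sec:flaw}

This subsection refers to the rules of~\cite[Section~5]{BJ}. Let $\R$ consist
of~(\ref{r:dup}) and~(\ref{r:swap}), over the natural numbers. It is
terminating and has no defined symbol. The conjecture
\[
C:\qquad \ins(x_1,\ins(x_2,\emptyset))=\ins(x_2,\emptyset)
\]
is false, since finite sets form a model of $\R$. Its decoration $C\cs{c}$
only says that $x_1$ and $x_2$ are numbers.

Apply \textsf{Narrowing} to $C\cs{c}$, and simplify each generated clause
$C\sigma\cs{c'}$ by \textsf{Partial Splitting} with rule~(\ref{r:dup}). This
is allowed because $c'$ contains only membership atoms. Each split gives a
tautology and the clause $C\sigma\cs{c'\wedge x_1\sigma\not\approx x_2\sigma}$.
Meanwhile $C\cs{c}$ has become an induction hypothesis, so
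\textsf{Subsumption} deletes all the clauses of the second kind. No goal
remains, contrary to Theorem~1 of~\cite{BJ}. The hypothesis has been used on
the very instances that were to be proved. The bounds of Section~\ref{sec:inf}
prevent this.

\section{Tree Automata with Element Comparisons}\label{sec:aut}

We assign to each sort a natural number, its \emph{level}, so that no
constructor has an argument of higher level than its result. The level of a
term or constructor is that of its result sort. The \emph{elements} of $t$ are
the maximal occurrences of subterms whose level is lower than that of $t$.
Several sorts may share a level. For instance, if pairs and lists of pairs
share a level, then the components of the pairs are elements of the list.

\subsection{Languages of Terms}

\begin{definition}
An \emph{element automaton} assigns to each ground constructor term $t$ a
\emph{state} from a finite set, and a tuple $\reg(t)$ of elements of $t$,
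called its \emph{registers}. The state determines the sort and the number of
registers. The \emph{inputs} of $t=f(t_1,\dots,t_n)$ are obtained by listing,
for $i=1,\dots,n$, the term $t_i$ if its level is lower than that of $t$, and
$\reg(t_i)$ otherwise. A finite table reads $f$, the states of the $t_i$, and
the relations $\prec$ and $\approx$ among the inputs. It returns the state of
$t$ and the indices of the inputs that form $\reg(t)$.
\end{definition}

A language is \emph{recognized} if membership depends only on the state.
Binary search trees are an example: the registers hold the least and the
greatest element.

\subsection{Languages of Normal Forms}

\begin{definition}
$\RC$ is a \emph{container system} if, in each rule $l\to r\cs{c}$, every atom
of $c$ is either $u\approx v$ or $u\prec v$ with $u,v$ elements of $l$, or
$u:L$ with $L$ a regular tree language.
\end{definition}

\begin{lemma}\label{l:nf}
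Given a container system and finitely many regular tree languages, one can
construct an element automaton that recognizes $\NF$ and each of these
languages.
\end{lemma}
\begin{proof}
Let $h$ be the greatest depth of a left-hand side. Let $\mathcal B$ be a
complete deterministic tree automaton for the given languages and those in the
rules. The state of $t$ records whether $t\in\NF$. For every position $p$ of
length at most $h$, it also records the head and the $\mathcal B$-state of
$t|_p$. The registers hold the elements at these positions.

Apart from the first bit, all this is obtained directly from the arguments of
$t$. It determines which left-hand sides match $t$, since they are linear, and
the truth of the membership atoms. If $t=l\sigma$ and $u$ is an element of
$l$, then $u\sigma$ is an input of $t$ with a known index. So the table can
decide whether $t$ is a redex. Finally, $t\in\NF$ iff $t$ is not a redex and
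its arguments are in $\NF$. \qed
\end{proof}

The same construction handles a nondeterministic tree grammar whose
productions compare elements at fixed positions. The first bit is replaced by
the set of non-terminals that generate $t$.

\section{Inference System}\label{sec:inf}

In this section the constraint predicates are arbitrary recursive predicates.

\subsection{Induction Ordering}

Let $\gg$ be a decidable well-founded ordering on clauses that is stable under
substitution, for instance the multiset extension of a path ordering. The
rules of $\R$ need not be decreasing.

A \emph{goal} $\goal{B}{C\cs{c}}$ is a constrained clause together with a
clause $B$, its \emph{bound}. Instances of goals are defined as for clauses,
and cover the variables of $B$ too. Given a goal, we write $c\models d$ if all
its instances satisfy $d$.

Let $\Hyp$ be the current set of induction hypotheses. Let $\sigma$ map the
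variables of a clause $D\cs{d}$ to terms over the variables of the goal. We
call $D\sigma$ \emph{available} if
\begin{itemize}
\item $D\cs{d}\in\R$, $\sigma$ maps the variables of $d$ to constructor terms,
and $c\models d\sigma$; or
\item $D\cs{d}\in\Hyp$, $\sigma$ is a constructor substitution,
$c\models d\sigma\wedge\bigwedge_x x\sigma:\NF$, and $B\gg D\sigma$.
\end{itemize}

\subsection{Induction Inference Rules}

For a constructor clause $C$, let $\widetilde C$ be the constraint obtained by
replacing $=$ with $\approx$. Let $\mathit{nf}(C)$ state that both sides of
every literal of $C$ are in $\NF$. Each rule below acts on one goal
$\goal{B}{C\cs{c}}$.

\begin{description}
\item[\textsf{Narrowing}.] Choose a variable $x$ of the goal. Replace the goal
by the goals $\goal{B\sigma}{C\sigma\cs{c\sigma\wedge x\sigma:\NF}}$, where
$\sigma=\{x\mapsto f(y_1,\dots,y_n)\}$, $f$ ranges over the constructors of
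the sort of $x$, and the $y_i$ are fresh.

\item[\textsf{Splitting}.] Choose a constraint $d$ on the variables of the
goal. Replace the goal by $\goal{B}{C\cs{c\wedge d}}$ and
$\goal{B}{C\cs{c\wedge\neg d}}$.

\item[\textsf{Rewriting}.] Let $C=C[t]_p$, and let the clauses
$\Gamma_i\Rightarrow t=r_i$, for $1\le i\le n$, be available. Write $C_i$ for
$\Gamma_i\Rightarrow C[r_i]_p$, and assume $C\gg C_i$ for all $i$. Assume also
that some $\Gamma_i$ is empty, or that
$(C\vee\Gamma_1\vee\dots\vee\Gamma_n)\cs{c}$ has been proved beforehand.
Replace the goal by the goals $\goal{B}{C_i\cs{c}}$.

\item[\textsf{Induction}.] If $B\gg C$, replace the goal by
$\goal{C}{C\cs{c}}$ and add $C\cs{c}$ to $\Hyp$.

\item[\textsf{Deletion}.] Delete the goal if it has no instance, or if $C$
contains an equation $t=t$ or an available clause.

\item[\textsf{Validity}.] Delete the goal if $C$ is a constructor clause and
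$c\models\mathit{nf}(C)\wedge\widetilde C$.

\item[\textsf{Disproof}.] Stop with a disproof if $C$ is a constructor clause
and some instance satisfies $\mathit{nf}(C)\wedge\neg\widetilde C$.

\item[\textsf{Evaluation}.] If the goal has no variable and $c$ is true,
replace both sides of each literal by $=_\R$-equal terms of $\NF$. In the same
step, apply \textsf{Validity} or \textsf{Disproof} to the result.
\end{description}

A \emph{derivation} starts with the goal $\goal{C}{C\cs{c}}$ and the
hypothesis $C\cs{c}$ for each conjecture $C\cs{c}$. It is \emph{successful} if
it has no disproof, every goal is eventually replaced or deleted, and no goal
starts an infinite chain of \textsf{Splitting} steps. It is \emph{fair} if it
is successful or ends with a disproof.

\begin{example}
Let $\sorted$ return $\true$ on lists of length at most one, and let
\[
\sorted(\ins(x_1,\ins(x_2,z)))\to\sorted(\ins(x_2,z))\cs{x_1\prec x_2}.
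\]
Two \textsf{Narrowing} steps on $\sorted(y)=\true$ give three goals, two of
which rewrite to $\true=\true$. The constraint of the third entails
$x_1\prec x_2$ and $\ins(x_2,z):\NF$. This goal rewrites to
$\sorted(\ins(x_2,z))=\true$, which is smaller than its bound and hence
available. The derivation is the same for every sort of elements.
\end{example}

\subsection{Soundness and Completeness}

\begin{theorem}[Soundness of successful derivations]\label{th:sound}
Consider a successful derivation. If $\R$ is consistent, or if
\textsf{Validity} and \textsf{Evaluation} are not used, then the conjectures
hold.
\end{theorem}
\begin{proof}
A \emph{counterexample} is a goal $\goal{B}{C\cs{c}}$ of the derivation with
an instance $\theta$ such that $C\theta$ is false. Order the counterexamples
lexicographically by $(B\theta,C\theta,|\theta|)$, where $|\theta|$ is the
total size of the values of $\theta$. Suppose that there is one, and take a
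minimal one. \textsf{Splitting} passes it to a new goal with the same triple.
Since the derivation is successful, we may assume that another rule is applied
to its goal.

Every available clause $D\sigma$ is true under $\theta$. This is clear for
rules of $\R$. If $D\cs{d}\in\Hyp$, then the goal $\goal{D}{D\cs{d}}$ occurs
in the derivation, $\sigma\theta$ is one of its instances, and
$B\theta\gg D\sigma\theta$. So $D\sigma\theta$ is true by minimality.

Hence the rule is not \textsf{Deletion}. It is not \textsf{Validity} or
\textsf{Evaluation}, because $=_\R$ and $\approx$ agree on $\NF$ when $\R$ is
consistent. \textsf{Induction} gives a counterexample with a smaller first
component. For \textsf{Rewriting}, some $\Gamma_i\theta$ is true because
$C\theta$ is false. Then $t\theta=_\R r_i\theta$, so $C_i\theta$ is false, and
the second component decreases. For \textsf{Narrowing}, write
$\theta=\sigma\theta'$ according to the head of $x\theta$. Subterms of normal
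forms are normal, so $\theta'$ is an instance of a new goal. The first two
components are unchanged and $|\theta'|=|\theta|-1$. Each case contradicts
minimality. \qed
\end{proof}

\begin{corollary}[Refutational completeness]
Under the same assumption, if some conjecture does not hold, then every fair
derivation ends with a disproof.
\end{corollary}

\begin{theorem}[Soundness of disproof]\label{th:dis}
If $\R$ is consistent and a derivation ends with a disproof, then some
conjecture does not hold.
\end{theorem}
\begin{proof}
Suppose that the conjectures hold. We show by induction on the derivation that
all goals and hypotheses hold. Only \textsf{Rewriting} needs an argument. Let
$\theta$ be an instance of the goal. The clause $C\theta$ is true, and so are
the available clauses under $\theta$. If $\Gamma_i\theta$ is true, then
$t\theta=_\R r_i\theta$. Hence $C_i\theta$ is true.

A disproof exhibits an instance of a goal whose literals compare normal forms,
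possibly after replacing equals by equals, and are all syntactically false. By
consistency this instance is false in the initial model, a contradiction. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:main}, part 1]
It remains to compute a fair derivation. \textsf{Narrowing} applies to every
goal with a variable. For a goal without variables, $c$ can be evaluated, and
\textsf{Deletion} or \textsf{Evaluation} applies. The normal forms needed by
\textsf{Evaluation} are found by enumerating $=_\R$, and this search ends by
weak completeness. So it suffices to treat the goals in order of creation and
to bound the length of the chains of \textsf{Splitting} steps. The other rules
may be used whenever their conditions have been verified. \qed
\end{proof}

Without a constraint solver, this strategy may do no more than enumerate
ground instances. Finite proofs need the tests $c\models d$, to which we now
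turn.

\section{Decision Procedures for the Constraint Tests}\label{sec:dec}

\begin{theorem}\label{th:sat}
Given a signature with levels, a total precedence and an element automaton,
satisfiability is decidable for Boolean combinations of atoms $s\approx t$,
$s\prec t$ and ``$s$ has state $q$'', where $s$ and $t$ are arbitrary
constructor terms.
\end{theorem}

Fix such a constraint $c$, and let $\ell$ be the highest level of its
variables. We shall eliminate the variables of level $\ell$.

Ground terms of level below $\ell$ are called \emph{data}, and those of level
$\ell$ are called \emph{containers}. Constructors of level at least $\ell$ are
\emph{upper symbols}. The \emph{height} of a term is the greatest number of
upper symbols on one of its branches. Thus data have height $0$.

Two containers are \emph{equivalent}, written $s\sim t$, if they have the same
state and the same registers. A datum is equivalent only to itself. Replacing
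a subterm of a container by an equivalent term gives an equivalent container.
A datum or container is \emph{minimal} if it is the least term of its class.
All data are minimal, and subterms of minimal terms are minimal.

\subsection{Renaming the Data}

For a datum $d$ and an upper symbol $f$, let $d^f$ be the greatest subterm of
$d$ whose head is above $f$ in the precedence, if there is one.

\begin{fact}\label{f:data}
\textup{(i)} If $e\preceq d$ and the head of $e$ is above $f$, then $d^f$ is
defined and $e\preceq d^f$.
\textup{(ii)} We have $d\prec f(t_1,\dots,t_n)$ iff $d^f$ is undefined or
$d^f\preceq t_i$ for some $i$.
\end{fact}
\begin{proof}
If (i) failed, every subterm of $d$ would be $\prec e$ or have a smaller head
than $e$. Then $d\prec e$ by Fact~\ref{f:lpo}(ii). In (ii), ``if'' follows
from Fact~\ref{f:lpo}(ii), because $f$ does not occur in $d$. ``Only if''
follows from Fact~\ref{f:lpo}(i) applied to $d^f$. \qed
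\end{proof}

A set of data is \emph{closed} if it is closed under all the partial maps
$d\mapsto d^f$. By (i), $(d^f)^g$ is $d^f$ or $d^g$ when it is defined. So the
closure of $n$ data has at most $n(|\C|+1)$ members.

A \emph{renaming} is a strictly increasing map $\pi$ from a finite closed set
$A$ to the data that preserves states and satisfies $\pi(d^f)=\pi(d)^f$, each
side being defined iff the other is. We extend $\pi$ homomorphically to the
terms built from $A$ with upper symbols.

\begin{lemma}\label{l:ren}
The extended map preserves $\prec$ and heights. For a container $t$, the term
$\pi(t)$ has the state of $t$ and the registers $\pi(\reg(t))$.
\end{lemma}
\begin{proof}
The map is injective and preserves heights. It preserves comparisons by
induction on the sum of the two heights. For two data this is assumed. For a
datum and another term, use Fact~\ref{f:data}(ii) and totality. In the
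remaining case, use the definition of $\prec$. The last claim follows by
induction on $t$, since the table reads the same information at $t$ and at
$\pi(t)$. \qed
\end{proof}

A \emph{configuration} $(\lambda,\vec x,\vec d)$ consists of a label, a tuple
of containers and a tuple of data.

\begin{lemma}\label{l:wqo}
Given a finite set of labels and integers $n,h$, one can compute an integer
$N$ with the following property. Let $(\lambda_k,\vec x_k,\vec d_k)$, for
$1\le k\le N$, be configurations whose tuples have length at most $n$, where
the members of $\vec x_k$ have height at most $h+k$. Then there are $k<k'$ and
a renaming $\pi$ such that the corresponding tuples have equal lengths and
\[
\lambda_k=\lambda_{k'},\qquad \pi(\vec d_k)=\vec d_{k'},\qquad
\pi(\vec x_k)\preceq\vec x_{k'}\ \text{componentwise.}
\]
\end{lemma}
\begin{proof}
Include the two lengths in the label. For a configuration, let $A$ be the
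closure of the members of $\vec d$ and the elements of the members of
$\vec x$. List $A$ in increasing order as a word $\alpha$ over a finite
alphabet. The letter for $d$ records its head, its state, and the indices at
which it occurs in $\vec d$.

For a position $p$ of a word, let $r_f(p)$ be the last position $\le p$ whose
letter has a head above $f$, if there is one. By Fact~\ref{f:data}(i), $r_f$
represents $d\mapsto d^f$ on $A$. An \emph{embedding} of words is a strictly
increasing, letter-preserving map on positions that commutes with all the
partial maps $r_f$, including their definedness. Between the words of two
configurations with the same label, an embedding induces a renaming that sends
$\vec d$ to $\vec d'$.

Embeddability is a variant of the priority embedding of~\cite{HSS}, and it is
a wqo. To see this, use induction on the number of maps $r_f$; with none it is
Higman's ordering. Let $f$ be the greatest symbol concerned. Write a word as
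$u_0a_1u_1\cdots a_mu_m$, where the $a_i$ are the letters with head above $f$.
Compare the factors $u_i$ by the embeddings for the remaining maps. Compare
two words by their factors $u_0$ and, in Higman's ordering, by their sequences
of pairs $(a_i,u_i)$. This is a wqo, and it yields a map that commutes with
$r_f$. The map also commutes with each remaining $r_g$: where $r_g$ is
undefined within a factor $u_i$ with $i\ge1$, its value in the whole word is
the position of $a_i$.

The maps $r_f$ are monotone, so the pointwise minimum of two embeddings of
$\alpha$ in $\alpha'$ is again an embedding. Hence, if there is an embedding,
there is a pointwise least one.

Now turn each member of $\vec x$ into a tree, by replacing each element $d$
with a leaf. The label of this leaf is the word $\alpha$ with the position of
$d$ marked. Marked words are compared by embedding, and function symbols by
equality. The \emph{diagram} of the configuration consists of $\lambda$,
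$\alpha$ and these trees. By Kruskal's theorem, the componentwise comparison
of diagrams is a wqo.

Suppose that one diagram is below another, and let $\pi$ be the renaming given
by the least embedding of their words. If a tree embedding sends the leaf of
$d$ to the leaf of $d'$, then some embedding of the words sends $d$ to $d'$.
Therefore $\pi(d)\preceq d'$. Monotonicity and the subterm property now give
$\pi(\vec x)\preceq\vec x'$.

It remains to compute $N$. The size of the $k$th diagram has a computable
bound. Consider all finite sequences of diagrams within these bounds, whether
or not they come from configurations, in which no diagram is below a later
one. They form a computable, finitely branching tree with no infinite branch.
By K\"onig's lemma it is finite, so it can be built in full. Take $N$ greater
than its depth. \qed
\end{proof}

\begin{lemma}\label{l:light}
One can compute an integer $\beta$ that bounds the heights of the following
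terms: all minimal terms and, for every minimal $a$ and every class, the least
member of the class that is $\succ a$ and the least that is $\succeq a$, when
these exist.
\end{lemma}
\begin{proof}
Let $E$ be a finite set of data and containers, which contains the arguments
of its containers and whose data form a closed set. The \emph{profile} of a
datum or container consists of its class and the results of comparing it with
each member of $E$. The profile of a container is determined by its head and
the profiles of its arguments. For comparisons with the data of $E$ this is
Fact~\ref{f:data}(ii). For a container $e\in E$ it follows from the definition
of $\prec$, by induction on $e$.

We bound the height of the least term $w$ of a profile, computably in $|E|$.
For $k=1,2,\dots$, let $u_k$ be a subterm of $w$ of height $k$. Form a
configuration with the single container $u_k$. Its data are $\reg(u_k)$
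followed by the data of $E$. Its label gives the state of $u_k$ and its
comparisons with $E$. If the height of $w$ reaches the bound $N$ of
Lemma~\ref{l:wqo}, we obtain $k<k'$ and a renaming $\pi$ that fixes $E$
pointwise. By Lemma~\ref{l:ren}, $\pi(u_k)$ has the profile of $u_{k'}$.
Moreover $\pi(u_k)\preceq u_{k'}$, and the inequality is strict because the
heights differ. Replacing $u_{k'}$ by $\pi(u_k)$ in $w$ contradicts the choice
of $w$.

The case $E=\emptyset$ bounds the heights of minimal terms. Every minimal $a$
therefore belongs to a set $E$ of computably bounded size. For this $E$, the
other two terms of the statement are least in their profiles. \qed
\end{proof}

A term is \emph{heavy} if its height exceeds $\beta$. A container is
\emph{thick} if at least two of its arguments are not minimal.

\subsection{The Shape of Minimal Solutions}

Assume that $c$ is satisfiable. Fix a solution $\theta$ that is minimal for
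the pointwise extension of $\preceq$. Let $P$ be the set of terms $s\theta$,
where $s$ is a subterm of a term in $c$. The \emph{nodes} are the subterms of
members of $P$, equal terms being identified. The members of $P$ are
\emph{pinned}. An unpinned node is a proper subterm of the value of a
variable, so it is a datum or a container.

We first describe when nodes can be replaced. Let $X$ be a nonempty set of
unpinned nodes that are containers, and let $z$ be its greatest member. Let
$U$ be a set of nodes that contains $P$, $X$, all nodes $\succ z$, and the
arguments of all members of $U\setminus X$. For $x\in X$, define
\begin{itemize}
\item $x^-$, the greatest member of $U$ below $x$;
\item $x^+$, the least member of $U\setminus X$ above $x$ whose arguments are
all $\prec x$.
\end{itemize}
Either may be undefined. Choose for each $x\in X$ a term $x'\sim x$ with
$x'\preceq x$. Define $\rho$ on $U$ by $\rho(x)=x'$ on $X$, and
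$\rho(f(u_1,\dots,u_n))=f(\rho(u_1),\dots,\rho(u_n))$ elsewhere.

\begin{lemma}\label{l:repl}
Suppose that, for all $x\in X$,
\begin{equation}\label{e:window}
\rho(x^-)\prec x'\prec\rho(x^+),
\end{equation}
where undefined bounds are omitted. Then $z'=z$.
\end{lemma}
\begin{proof}
We show that $u\prec v$ implies $\rho(u)\prec\rho(v)$ on $U$, by induction on
$v$ and then on $u$. If $v\in X$, then $\rho(u)\preceq\rho(v^-)\prec\rho(v)$.
Let $v\notin X$. If $u$ is at most some argument of $v$, the outer induction
applies. Otherwise put $\bar u=u$ if $u\notin X$, and $\bar u=u^+$ if
$u\in X$. In the second case $u^+$ exists and is $\preceq v$, and
$\rho(u)\prec\rho(\bar u)$ by~(\ref{e:window}). So we are done if $\bar u=v$.
If $\bar u\prec v$, then $\key(\bar u)<\key(v)$ by Fact~\ref{f:lpo}(i), and
$\rho$ preserves this inequality by the outer induction. The arguments of
$\bar u$ are $\prec u$, so their images are $\prec\rho(v)$ by the inner
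induction. Hence $\rho(u)\preceq\rho(\bar u)\prec\rho(v)$.

The map $\rho$ also preserves states. Up to level $\ell$ we have
$\rho(u)\sim u$. Above level $\ell$, an induction shows that the inputs of $u$
lie in $U$, and that their images are the inputs of $\rho(u)$. They are
ordered in the same way, so the table gives the same answer.

Since $P\cap X=\emptyset$, the substitution $y\mapsto\rho(y\theta)$ sends each
term $s$ of $c$ to $\rho(s\theta)$. It is thus a solution. It is pointwise
$\preceq\theta$, so it equals $\theta$. Now $z$ is a subterm of some
$y\theta$, and the nodes on the way from $y\theta$ to $z$ are in
$U\setminus X$. By strict monotonicity, $z'\prec z$ would give
$\rho(y\theta)\prec y\theta$. \qed
\end{proof}

\begin{corollary}\label{c:tight}
Let the container $w$ be an unpinned node. If $w'\sim w$ and $w'\prec w$, then
$w'\preceq s\prec w$ for some node $s$.
\end{corollary}
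\begin{proof}
Otherwise apply Lemma~\ref{l:repl} with $X=\{w\}$ and with all nodes in $U$.
Here $\rho$ fixes $w^-$ and $w^+$, because neither contains $w$. \qed
\end{proof}

The next lemma says that all but one of the heavy arguments of a node are
accounted for by a smaller thick node.

\begin{lemma}\label{l:shape}
Let $w=f(w_1,\dots,w_n)$ be an unpinned node with at least two heavy
arguments. There are an index $j$ and a thick node $t$, with
$w_j\prec t\prec w$, such that every heavy $w_i$ with $i\neq j$ satisfies one
of the following.
\begin{enumerate}
\item[(a)] $w_i$ is an argument of $t$.
\item[(b)] A path, possibly empty, leads from $w_i$ down to a proper subterm
$b$ of $t$ with $b\succ w_j$. All the arguments that branch off this path
before $b$ are minimal.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{lowering} is a term $f(w_1',\dots,w_n')\ne w$ with $w_i'\sim w_i$ and
$w_i'\preceq w_i$ for all $i$. By Corollary~\ref{c:tight}, no lowering exceeds
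the greatest node below $w$. Let $t$ be the least node that no lowering
exceeds, and let $m$ be the greatest argument of $w$.

Two arguments of $w$ are not minimal, so some lowering still has $m$ as an
argument. Hence $m\prec t\prec w$, and $\key(t)<\key(w)$ by
Fact~\ref{f:lpo}(i). By the choice of $t$, some lowering $v$ exceeds all the
arguments of $t$. As $v\preceq t$, we have $\key(v)\le\key(t)$. It follows
that $t=f(t_1,\dots,t_n)$ and that, for some $j$,
\[
t_i=w_i\ \text{ for } i<j,\qquad t_j\prec w_j .
\]
A proper subterm of $t$ that exceeds $m$ lies between the arguments of $v$ and
$v$ itself. So its key is smaller than $\key(v)$. Thus
\begin{equation}\label{e:keys}
\text{every subterm of $t$ is $\preceq m$ or has a key $\le\key(t)$.}
\end{equation}

Call a term \emph{large} if its head is above $f$, or if its head is $f$ and
its first $j$ arguments are lexicographically at least $(w_1,\dots,w_j)$.
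Large terms have greater keys than all other terms, and $t$ is not large.

\smallskip\noindent
\emph{Case 1: every large subterm of $t$ is $\preceq\max(w_1,\dots,w_j)$.}
A lowering that keeps $w_1,\dots,w_j$ would exceed $t$, by
Fact~\ref{f:lpo}(ii). So $w_{j+1},\dots,w_n$ are minimal. Every heavy $w_i$
with $i\ne j$ therefore has $i<j$ and satisfies (a).

Suppose that $t$ is not thick. Then exactly one $w_i$ with $i<j$ is heavy,
$w_j$ is heavy, and $t_j,\dots,t_n$ are minimal. Among the subterms of
$t_j,\dots,t_n$ that are $\preceq w_j$, let $a$ be the greatest. It is
minimal, so $t_j\preceq a\prec w_j$. By Lemma~\ref{l:light} there is
$w_j'\sim w_j$ with $a\prec w_j'\prec w_j$. Let $w'$ be the lowering that
replaces $w_j$ by $w_j'$. Then $\key(t)<\key(w')$. Moreover, every subterm
$s\preceq m$ of $t$ is $\prec w'$. Indeed, if $m\neq w_j$, then $m$ is an
argument of $w'$. If $m=w_j$, then $s$ lies in one of $w_1,\dots,w_{j-1}$ or
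is $\preceq a$. By~(\ref{e:keys}) and Fact~\ref{f:lpo}(ii) we get
$t\prec w'$, a contradiction.

\smallskip\noindent
\emph{Case 2: the greatest large subterm $b$ of $t$ exceeds $w_1,\dots,w_j$.}
Then $b$ occurs in $t_{k'}$ for some $k'>j$. By~(\ref{e:keys}) we have
$b\preceq m$, so $m=w_k$ for some $k>j$. A lowering that keeps
$w_1,\dots,w_j$, and whose $k$th argument is $\succeq b$, would exceed $t$ by
Fact~\ref{f:lpo}(ii). So $w_i$ is minimal for $i>j$, $i\ne k$, and $w_k$ is
the least member of its class that is $\succeq b$.

No term $s$ with $b\prec s\prec t$ is large, since Fact~\ref{f:lpo}(ii) would
give $t\prec s$. By Fact~\ref{f:lpo}(i), every such $s$ has an argument
$\succeq b$. Starting from $w_k$, we obtain a path down to $b$. The arguments
that branch off it are minimal. Otherwise we could decrease $w_k$ within its
class while keeping $b$ as a subterm. So $w_k$ satisfies (b), and the $w_i$
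with $i<j$ satisfy (a).

Finally, $w_j$ is the least member of its class above $t_j$. A smaller one
would give a lowering that keeps $m$ and has a key above $\key(t)$, and this
lowering would exceed $t$ by~(\ref{e:keys}). Now apply Lemma~\ref{l:light}. If
$w_i$ is heavy and $i\le j$, then $t_i$ is not minimal. If $w_k$ is heavy,
then $b$ is not minimal, and neither is $t_{k'}$. Hence $t$ is thick. \qed
\end{proof}

Let $r$ be the greatest arity, let $n_c\ge|P|$ be the number of subterms
in $c$, and put $M=r(r+1)n_c$.

\begin{lemma}\label{l:narrow}
For every node $z$, at most $M$ heavy nodes $x\preceq z$ are arguments of
nodes $\succ z$.
\end{lemma}
\begin{proof}
A \emph{junction} is a node that is pinned or thick. A \emph{trail} is a
sequence $w,y_1,\dots,y_k$ with $k\ge1$, where $w$ is a junction, each $y_i$
is a heavy argument of its predecessor, and none of $y_1,\dots,y_{k-1}$ is a
junction. A node that is not a junction has at most one heavy argument. So, of
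two trails with the same first two nodes, one is a prefix of the other. We
also note:
\begin{quote}
$(*)$ If $y$ is a subterm of a junction $t$, and $x$ is a heavy argument of
$y$, then some trail ends with $y,x$ and starts at a node $\preceq t$.
\end{quote}
Indeed, start at the last junction on a path from $t$ to $y$. This applies to
every node $y$, with some pinned $t$.

For an unpinned node $w$ with several heavy arguments, let $\mu(w)$ be the
argument $w_j$ of Lemma~\ref{l:shape}. If $w$ has exactly one heavy argument,
let $\mu(w)$ be that argument. A \emph{side trail} is a trail that starts at
an unpinned junction $w$ and has $y_1\ne\mu(w)$.

Consider a side trail from $w$ that ends with $y,x$, and let $t$ be given by
Lemma~\ref{l:shape}. In case (a), replacing $w$ by $t$ gives another trail. In
case (b), the trail cannot leave the path before reaching $b$. The nodes of
this path all exceed $\mu(w)$, and those before $b$ are not thick. In both
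cases we obtain:
\begin{enumerate}
\item[(S1)] If $x$ is thick, then $x$ is a proper subterm of $t$.
\item[(S2)] If $x\preceq z\prec y$ and $z\prec\mu(w)$, then $x$ is an argument
of a subterm of $t$ that is $\succ z$.
\end{enumerate}

A \emph{thread} is a path that starts at a pinned node, moves to a heavy
argument, and then moves from $w$ to $\mu(w)$ as long as $w$ is unpinned and
$\mu(w)$ is defined and heavy. There are at most $rn_c$ threads. A trail is
part of a thread if it starts at a pinned node, or if it starts on a thread
and is not a side trail.

Every heavy unpinned junction $v$ lies on a thread. We prove this by
downward induction on the finite set of nodes. Among the trails that end at
$v$, take one with the least start $w$. By (S1) and $(*)$ it is not a side
trail. The junction $w\succ v$ is heavy, so it is pinned or lies on a thread.
Hence so does $v$.

Now let $x$ be as in the statement. Among the trails that end with $y,x$ for
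some $y\succ z$, take one with the least start $w$. If it is not a side trail,
then $x$ is the first node $\preceq z$ on some thread. This accounts for at
most $rn_c$ nodes. If it is a side trail, then $\mu(w)\preceq z$ by (S2) and
$(*)$. So $w$ is the last node $\succ z$ on some thread. Since $x$ is
determined by $w$ and $y_1$, this accounts for at most $r^2n_c$ nodes. \qed
\end{proof}

\subsection{Decision}

\begin{lemma}\label{l:small}
A bound on the heights of the pinned nodes can be computed from the input of
Theorem~\ref{th:sat}.
\end{lemma}
\begin{proof}
Let $h\ge\beta$, and call a node \emph{short} if its height is at most $h$.
Suppose that some pinned node is not short, and let $p$ be the least one. We
bound the height of $p$ by a number $F(h)\ge h$ that is computable from $h$
and the input. Replacing $h$ by $F(h)$ makes one more pinned node short, so
$n_c$ iterations from $\beta$ prove the lemma.

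Let $k\ge1$ be such that $h+k$ is less than the height of $p$. Let $z_k$ be
the least node of height at least $h+k$. Its height is exactly $h+k$, all
smaller nodes have smaller height, and $z_k\prec p$. Let $X_k$ consist of the
nodes $\preceq z_k$ that are not short and are arguments of nodes $\succ z_k$.
By the choice of $p$, they are unpinned containers. The node $z_k$ is also
unpinned, so it is an argument of a node and is the greatest member of $X_k$.
By Lemma~\ref{l:narrow}, $|X_k|\le M$. List $X_k$ in increasing order as
$\vec x_k$.

Let $U_k$ consist of $X_k$, the short nodes, and the nodes $\succ z_k$. The
sets $X_k$ and $U_k$ meet the requirements stated before Lemma~\ref{l:repl}.
For $x\in X_k$, the node $x^-$ and the arguments of $x^+$ are short or belong
to $X_k$, and $\rho$ fixes the short nodes. Hence the
conditions~(\ref{e:window}) can be written as $\Phi_k(\vec x',\vec e_k)$, where
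$\vec e_k$ is a tuple of data. Here $\Phi_k$ is a conjunction of at most $2M$
inequalities between terms of height at most $h+1$, built from upper symbols
and variables. Up to the names of the variables, the number of such formulas
and the length of $\vec e_k$ have computable bounds independent of $k$. Note
that $\Phi_k(\vec x_k,\vec e_k)$ is true.

Form a configuration with the containers $\vec x_k$. Its data are $\vec e_k$
followed by the registers of $\vec x_k$. Its label consists of $\Phi_k$ and
the states of $\vec x_k$. Let $N$ be given by Lemma~\ref{l:wqo}, and suppose
that the height of $p$ exceeds $h+N$. We obtain $k<k'$ and a renaming $\pi$.
Put $\vec x'=\pi(\vec x_k)$, so that $\vec x'\preceq\vec x_{k'}$. By
Lemma~\ref{l:ren}, $\vec x'\sim\vec x_{k'}$ componentwise and
$\Phi_{k'}(\vec x',\vec e_{k'})$ is true. Lemma~\ref{l:repl}, applied to
$X_{k'}$ and $U_{k'}$, gives $\pi(z_k)=z_{k'}$. This is impossible, because
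the heights are $h+k$ and $h+k'$. So we can take $F(h)=h+N$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:sat}]
Compute the bound of Lemma~\ref{l:small}. Replace each variable of level
$\ell$, in all possible ways, by a linear term of at most that height, built
from constructors of level $\ell$ and fresh variables of lower levels. This
gives finitely many constraints, and $c$ is satisfiable iff one of them is.
Their variables all have levels below $\ell$. Repeating the step leads to
ground constraints, which can be evaluated. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:main}, part 2]
By Lemma~\ref{l:nf}, membership atoms can be replaced by disjunctions of state
atoms. The test $c\models d$ is the unsatisfiability of
$c\wedge\neg d\wedge\bigwedge_x x:\NF$. The existence of an instance, and the
condition of \textsf{Disproof}, are satisfiability tests of the same kind.
Theorem~\ref{th:sat} decides all of them.

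A constructor clause $C\cs{c}$ is ground irreducible iff
$c\models\mathit{nf}(C)$. In that case exactly one of \textsf{Validity} and
\textsf{Disproof} applies to it. The answer is correct by
Theorems~\ref{th:sound} and~\ref{th:dis}. \qed
\end{proof}

Theorem~\ref{th:sat} also decides ground reducibility of constrained
constructor terms for container systems. Likewise it decides emptiness, and
emptiness of intersection, for the grammars described after Lemma~\ref{l:nf}.
These are the two problems to which \cite[Section~6]{BJ} reduces its tests.

\section{Limits of the Method}\label{sec:limits}

We first consider the hypothesis of Theorem~\ref{th:main}. Below, $\mathcal M$
is a deterministic two-counter machine started with empty counters. Halting is
undecidable, and non-halting is not recursively enumerable.

\begin{proposition}
No algorithm disproves exactly the false conjectures for all consistent
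specifications. No algorithm does so for all weakly complete specifications.
\end{proposition}
\begin{proof}
Use the free constructors $0$ and $s$. Simulate $\mathcal M$ by orthogonal
rules for defined symbols $\mathit{run}_q(x,y)$, one for each control state,
with $\mathit{run}_{\mathit{halt}}(x,y)\to0$. This specification is confluent,
hence consistent. The conjecture $\mathit{run}_{\mathit{init}}(0,0)=0$ is
false iff $\mathcal M$ does not halt.

For the second claim, add a clock argument from which every step removes one
$s$. Return $0$ when the clock is $0$. Return $s(0)$ in the halting state when
the clock is positive. Add the rules $g(z)\to0$ and
$g(z)\to\mathit{run}_{\mathit{init}}(z,0,0)$. This specification is
terminating and sufficiently complete. If $\mathcal M$ halts, then
$0=_\R s(0)$. Otherwise the natural numbers form a model, and $0=s(0)$ is
false. \qed
\end{proof}

Next, the comparisons in $\RC$ cannot reach below the elements. The proof uses
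the usual encoding of computations by equality tests; see~\cite{tata}.

\begin{proposition}
Satisfiability of a single atom $t:\NF$ is undecidable if rules may also
compare an element with an argument of an element. This holds for ground
convergent systems on lists of natural numbers.
\end{proposition}
\begin{proof}
Take list constants $\nil$ and $\bot$, and a constructor
$k_q:\Nat\times\Nat\times\List\to\List$ for each control state $q$. Let each of
$u,v,u',v'$ range over the patterns $0$ and $s(x)$, with distinct variables.
The statement that $(q',u',v')$ is the successor of $(q,u,v)$ is either false
or a conjunction of two equalities of the permitted kind. Call it $e$, and
take the rules
\[
k_{q'}(u',v',k_q(u,v,z))\to\bot\cs{\neg e},\qquad k_q(x,y,\bot)\to\bot .
\]
Add $k_q(u,v,\nil)\to\bot$ whenever $(q,u,v)\neq(\mathit{init},0,0)$. The
system is ground convergent, because every step decreases the size and every
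reducible term has $\bot$ as its only normal form. The normal lists other than
$\nil$ and $\bot$ encode the initial segments of the run. So
$k_{\mathit{halt}}(x,y,z):\NF$ is satisfiable iff $\mathcal M$ halts. \qed
\end{proof}

Since $\prec$ is total, the constraints in this proof can be written with
$\prec$ alone.

Finally, \cite{BJ} allows any recursive simplification ordering in
constraints. Decidability does not extend that far. Consider the Knuth--Bendix
ordering with all weights equal to $1$, which compares terms by size and then
by key. Its pure constraints are decidable and can express linear arithmetic
on sizes~\cite{KV}. Containers add multiplication, by a device related to
J.~Robinson's definition of products from divisibility~\cite{Robinson}.

\begin{proposition}
For this Knuth--Bendix ordering, there is a fixed container system for which
satisfiability of constraints with $\prec$, $\NF$ and regular membership is
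undecidable.
\end{proposition}
\begin{proof}
Take $0$ and $s$ at level $0$. At level $1$ take the list constructors $\nil$,
$\mathit{eq},\mathit{dn}:\Nat\times\List\to\List$, a binary symbol $p$, and
unary symbols $g_0<g_1$. The rules are
\[
\mathit{eq}(x,\mathit{eq}(y,z))\to\nil\cs{x\not\approx y},\qquad
\mathit{dn}(x,\mathit{dn}(y,z))\to\nil\cs{\neg(y\prec x)}.
\]
For lists $u$ and $v$, we have $|u|\le|v|$ iff $g_0(u)\prec g_1(v)$. We can add
sizes with $p$, adjust constants with $g_0$, and turn a number $x$ into the
list $\mathit{eq}(x,\nil)$. So all linear inequalities between sizes are
expressible.

Let $x$ be a number and $m=|x|+1\ge2$. The normal lists $\mathit{eq}(x,z)$
that use only $\mathit{eq}$ and $\nil$ at level $1$ have exactly the sizes
$km+1$ with $k\ge1$. The normal lists $\mathit{dn}(x,z)$ that use only
$\mathit{dn}$ and $\nil$ at level $1$ have greatest size
$m+(m-1)+\dots+1=m(m+1)/2$. Both restrictions on symbols are regular. With
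auxiliary variables we can therefore express ``$n$ is a positive multiple of
$m$'' and ``$n\le m(m+1)$''.

Now $n=m(m+1)$ iff $n$ is a positive multiple of both $m$ and $m+1$, and
$n\le m(m+1)$. Together with linear arithmetic this defines squaring, and
hence multiplication. Solvability of Diophantine equations over the natural
numbers, which is undecidable~\cite{Mat}, thus reduces to satisfiability. \qed
\end{proof}

\section{Conclusion}

With bounds on the goals, induction over constrained normal forms is sound and
refutationally complete whenever these normal forms represent the initial
model exactly. Its constraint tests are decidable for nested containers under
every total lexicographic path ordering.

Several questions remain. Our bounds come from Kruskal's theorem, and we give
no estimate of the complexity. Container systems are incomparable with the
class of \cite[Theorem~4]{BJ}, which allows some equality tests between
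subterms that are not elements, and we do not know whether the two kinds of
rules can be combined. The decision procedure also leaves out the shape
constraints of powerlists, and structures whose elements have their own sort,
such as hereditarily finite sets. The first part of Theorem~\ref{th:main} has
none of these restrictions on constraints.

\end{document}
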